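\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\title{Poisson maps from kinetic theory to hydrodynamics\\ and a sharp bound on their energy defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collisionless kinetic theory and ideal fluid dynamics are linked by a Poisson map that sends a distribution function to its densities of momentum, mass and Boltzmann entropy. The two Hamiltonians do not correspond under this map. Chong showed that they differ by a non-negative energy defect, which vanishes only on local Maxwellians. We determine how much of this defect is forced by the Poisson structure.
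We allow the entropy densities to be arbitrary regular functionals of the momentum distribution at each point, and give necessary and sufficient conditions for the resulting map to be a Poisson map. We then construct new solutions of these conditions, defined globally and in every dimension. Their energy defect is non-negative, and is strictly smaller than that of the Boltzmann entropy unless the distribution function is Gaussian at every point, in which case no improvement is possible.
Near a local Maxwellian, we find the exact infimum of the second-order defect over all such Poisson maps whose defect is non-negative and vanishes on local Maxwellians. It is the quadratic form in the deviatoric stress and the heat flux that appears in the entropy of Grad's thirteen-moment distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

A monatomic gas in $n$ dimensions can be modelled by a \emph{distribution function} $f(q,p,t)$, or by its \emph{momentum, mass and entropy densities} $(m,\rho,s)$. Without dissipation, the first model obeys the collisionless Boltzmann equation
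\begin{align}
\frac{\partial f}{\partial t}+p\cdot\frac{\partial f}{\partial q}=0,
\end{align}
and the second obeys the compressible Euler equations. Each has the form $dF/dt=\{F,H\}$ for a noncanonical Poisson bracket, with Hamiltonians $H_{KT}$ and $H_{fluids}$ respectively. A Hamiltonian passage between them consists of a \emph{Poisson map} $\mathcal J:f\mapsto(m,\rho,s)$, followed by the neglect of the \emph{energy defect}
\begin{align}
\Delta H=H_{KT}-H_{fluids}\circ\mathcal J .
\end{align}

The Poisson property of $f\mapsto(m,\rho)$ is classical \cite{GS,MWRSS}. Grmela \cite{Grmela} and Pavelka, Klika, Esen and Grmela \cite{PKEG} showed that one can adjoin an entropy density $\int d^np\ y(f)$, with $y$ a general smooth function in \cite{PKEG}. Chong \cite[Proposition 1]{Chong} proved that one can adjoin all the densities $\int d^np\ f(\log f)^a$, $a\le A$, at once. Chong also computed the defect for the \emph{Boltzmann entropy} $S_B=\int d^np\ f\log f$. For a perturbation $f_m(1+\epsilon h)$ of a local Maxwellian with temperature $\theta$, it is $\frac12\epsilon^2\int d^nq\ \rho\theta\|h\|^2$ to leading order, where $\|\cdot\|$ is the Gaussian $L^2$-norm. Every non-hydrodynamic mode therefore contributes to it.

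In this paper we let $s(q)=S(f(q,\cdot))$, where $S$ is any regular functional of the momentum distribution. In section \textbf{\ref{subsec:criterion}} we characterise all Poisson maps of this \emph{fibrewise} kind, with any number of entropies. Chong's proposition is a special case. For one entropy the conditions are affine covariance and the Hamilton--Jacobi equation
\begin{align}\label{HJintro}
\int d^np\ \left(\frac{\delta S}{\delta f}\right)^2\frac{\partial f}{\partial p}=0 .
\end{align}
In sections \textbf{\ref{subsec:shear}} and \textbf{\ref{subsec:main}} we construct global solutions $S_R$, indexed by $R>0$, whose defects satisfy
\begin{align}
0\le\Delta H_{S_R}[f]\le\Delta H_{S_B}[f]\qquad\text{for all }f .
\end{align}
The second inequality is strict unless $f(q,\cdot)$ is Gaussian for every $q$. In section \textbf{\ref{sec:defect}} we show that these maps become optimal near local Maxwellians as $R\to\infty$. Among fibrewise Poisson maps whose defect is non-negative and vanishes on local Maxwellians,
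\begin{align}\label{sharpintro}
\inf_S\ \lim_{\epsilon\to0}\frac{\Delta H_S}{\epsilon^2}=\int d^nq\ \rho\theta\left(\frac{|\sigma|^2}{4}+\frac{|\kappa|^2}{n+2}\right),
\end{align}
where $\sigma$ and $\kappa$ are the dimensionless deviatoric stress and heat flux of $h$. In three dimensions, only eight of the infinitely many modes that contribute to $\Delta H_{S_B}$ are unavoidable.

\section{Functionals, Poisson brackets and the energy defect}\label{sec:setup}

This section fixes the notation and the decay conditions. We take $q\in\mathbb T^n$, write $\partial_i=\partial/\partial p_i$, and sum over repeated indices $i,j$. The sign conventions are those of \cite{Chong}, so $S_B$ is convex.

\subsection{Regular functionals}

Let $\mathcal O$ be the space of smooth functions on $\mathbb R^n$ whose derivatives of every order $\ge0$ are polynomially bounded. Let $X$ be the set of positive, rapidly decreasing functions $f$ on $\mathbb R^n$ with $\log f\in\mathcal O$.

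A \emph{smooth family} in $\mathcal O$ is a smooth function of $p$ and finitely many parameters $\tau$, all of whose derivatives are polynomially bounded in $p$, locally uniformly in $\tau$. A family $f_\tau$ in $X$ is smooth if $\log f_\tau$ is a smooth family in $\mathcal O$ and $f_\tau$ decreases rapidly, locally uniformly in $\tau$. The kinetic configuration space $\mathfrak M$ consists of the smooth families $q\mapsto f(q,\cdot)\in X$.

We call $S:X\to\mathbb R$ \emph{regular} if there are functions $S'(f)\in\mathcal O$ and linear maps $S''(f):f\mathcal O\to\mathcal O$ with the following property. For every smooth family $f_\tau$, the function $S(f_\tau)$ is smooth, $S'(f_\tau)$ is a smooth family in $\mathcal O$, and
\begin{align}
\partial_\tau S(f_\tau)=\int d^np\ S'(f_\tau)\,\partial_\tau f_\tau,\qquad
\partial_\tau S'(f_\tau)=S''(f_\tau)\,\partial_\tau f_\tau .
\end{align}
For any $f\in X$ and $h_1,\dots,h_k\in\mathcal O$, the smooth family
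\begin{align}\label{family}
f\exp\big(\sin(\tau_1h_1+\dots+\tau_kh_k)\big)
\end{align}
has the tangent vectors $fh_1,\dots,fh_k$ at $\tau=0$. Equality of mixed derivatives along it shows that $S''(f)$ is symmetric with respect to $\int d^np$.

\subsection{The two Lie--Poisson brackets}

With $\{\cdot,\cdot\}$ the canonical bracket in $(q,p)$, the kinetic bracket is
\begin{align}\label{KT}
\{F,G\}_{KT}=\int d^nq\,d^np\ f\left\{\frac{\delta F}{\delta f},\frac{\delta G}{\delta f}\right\}
=\int d^nq\,d^np\ \frac{\delta F}{\delta f}\left\{\frac{\delta G}{\delta f},f\right\}.
\end{align}
The fluid configuration space $\mathfrak s_A^*$ consists of fields $(m,s_0,\dots,s_A)$, with $s_0=\rho$. For a vector field $v$ and a function $\psi$ on $\mathbb T^n$, put $m_v=\int d^nq\ m\cdot v$ and $s_{a,\psi}=\int d^nq\ s_a\psi$. The fluid bracket \cite{MG,Chong} is the Lie--Poisson bracket determined by
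\begin{align}\label{fluid}
\{m_v,m_{v'}\}=-m_{[v,v']},\qquad \{s_{a,\psi},m_v\}=s_{a,\,v\cdot\nabla\psi},\qquad \{s_{a,\psi},s_{b,\psi'}\}=0 .
\end{align}
Given regular functionals $S_0,\dots,S_A$ with $S_0(f)=\int d^np\ f$, we define the \emph{fibrewise map}
\begin{align}\label{JS}
\mathcal J_S:\mathfrak M\to\mathfrak s_A^*,\qquad m=\int d^np\ pf,\qquad s_a(q)=S_a(f(q,\cdot)).
\end{align}
Both brackets depend only on first derivatives of their arguments. By the chain rule, $\mathcal J_S$ is therefore a Poisson map exactly when the pullbacks of $m_v$ and $s_{a,\psi}$ satisfy (\ref{fluid}) under $\{\cdot,\cdot\}_{KT}$. When $A=1$ we write $S=S_1$ and $s=s_1$.

\subsection{The energy defect}

Let $\gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$. For $f\in X$ put
\begin{align}
u=\frac m\rho,\qquad \theta=\frac1{n\rho}\int d^np\ |p-u|^2f,\qquad x=\frac{p-u}{\sqrt\theta},\qquad f_m=\rho\,\theta^{-n/2}\gamma(x).
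\end{align}
We call $f$ a \emph{Maxwellian} if $f=f_m$, and a \emph{Gaussian} if it is a Maxwellian composed with an invertible affine map. The \emph{equilibrium entropy} is $S_{eq}(f)=S_B(f_m)=\rho\log\big(\rho(2\pi e\theta)^{-n/2}\big)$, and
\begin{align}\label{relent}
S_B(f)-S_{eq}(f)=\int d^np\ f\log(f/f_m)\ge0 .
\end{align}
The Hamiltonians are $H_{KT}=\frac12\int d^nq\,d^np\ |p|^2f$ and
\begin{align}
H_{fluids}=\int d^nq\ \left(\frac{|m|^2}{2\rho}+\frac n2\rho T(\rho,s)\right),\qquad
T(\rho,s)=\frac{\rho^{2/n}}{2\pi e}\exp\left(-\frac{2s}{n\rho}\right).
\end{align}
Since $T(\rho,S_{eq})=\theta$, the defect of $\mathcal J_S$ is
\begin{align}\label{defect}
\Delta H_S=\frac n2\int d^nq\ \rho\theta\left(1-\exp\left(-\frac{2(S-S_{eq})}{n\rho}\right)\right).
\end{align}
For $S=S_B$ this is \cite[Proposition 4]{Chong}.

We say that a regular $S$ is \emph{admissible} if $\mathcal J_S$ is a Poisson map, $\Delta H_S\ge0$, and $\Delta H_S=0$ on local Maxwellians. Taking $f$ independent of $q$ shows that the last two conditions are equivalent to $S\ge S_{eq}$ with equality on Maxwellians.

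\subsection{Other Hamiltonian closures}

Several authors enlarge the set of fluid variables instead. Perin, Chandre, Morrison and Tassi \cite{PCMT} find one-dimensional moment closures by solving the Jacobi identity. Oufar and Chandre \cite{OC} organise the known one-dimensional closures using brackets of hydrodynamic type \cite{DN}. Burby \cite{Burby} obtains brackets for arbitrarily many moments in any dimension, from distribution functions supported on Lagrangian graphs. \"Ottinger \cite{Ottinger} constructs thirteen-moment equations guided by Hamiltonian and thermodynamic structure. Our question is different: the Euler bracket and Hamiltonian are kept fixed, and we vary the map from the full kinetic configuration space.

\section{Fibrewise Poisson maps from kinetic theory to fluid dynamics}\label{sec:maps}

\subsection{Necessary and sufficient conditions}\label{subsec:criterion}

\begin{prop}\label{criterion}
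Write $\phi_a=S_a'(f)$. The map (\ref{JS}) is a Poisson map if and only if, for all $f\in X$, all $0\le a,b\le A$ and all $i,j$,
\begin{align}
\int d^np\ \phi_a\,p_i\partial_jf&=-\delta_{ij}S_a(f),\label{C1}\\
\int d^np\ \phi_a\phi_b\,\partial_if&=0,\label{C2}\\
S_a''(f)(\phi_b\,\partial_if)&=\phi_b\,\partial_i\phi_a.\label{C3}
\end{align}
For $A=1$, these conditions are equivalent to
\begin{align}\label{single}
S(f\circ\varphi)=\frac{S(f)}{\det L},\qquad \int d^np\ S'(f)^2\,\nabla f=0,
\end{align}
for all $f\in X$ and all affine maps $\varphi(p)=Lp+c$ with $\det L>0$.
\end{prop}

Conditions (\ref{C2}) and (\ref{C3}) are the kinetic counterparts of the vanishing of the metric and connection coefficients between two fields in a bracket of hydrodynamic type \cite{DN}.

\begin{proof}
The first relation in (\ref{fluid}) always holds, because $\{v\cdot p,v'\cdot p\}=-[v,v']\cdot p$. By (\ref{KT}), the other two are equivalent to the pointwise identities
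\begin{align}\label{pointwise}
\int d^np\ \phi_a\{v\cdot p,f\}=-\frac{\partial(v^is_a)}{\partial q^i},\qquad
\int d^np\ \phi_b\{\psi\phi_a,f\}=0 .
\end{align}
We have $\partial\phi_a/\partial q^i=S_a''(\partial f/\partial q^i)$. By the symmetry of $S_a''$, the two left-hand sides are
\begin{gather*}
\frac{\partial v^i}{\partial q^j}\int d^np\ \phi_a\,p_i\partial_jf-v^i\frac{\partial s_a}{\partial q^i},\\
\frac{\partial\psi}{\partial q^i}\int d^np\ \phi_a\phi_b\,\partial_if
+\psi\int d^np\ Z_{ab,i}\frac{\partial f}{\partial q^i},\qquad
Z_{ab,i}=S_a''(\phi_b\partial_if)-\phi_b\partial_i\phi_a .
\end{gather*}
At a given $q$ we may freely prescribe $v$, $\psi$ and their first derivatives. Using (\ref{family}), we may also prescribe $f\in X$ and $\partial f/\partial q^i\in f\mathcal O$. Hence (\ref{pointwise}) is equivalent to (\ref{C1})--(\ref{C3}).

Differentiating (\ref{C2}) with respect to $f$ gives $Z_{ab,i}+Z_{ba,i}=0$. Also $Z_{0b,i}=0$, since $\phi_0=1$. So (\ref{C3}) follows from (\ref{C2}) when $A=1$. The conditions involving only $S_0$ hold trivially. Condition (\ref{C1}) with $a=1$ and condition (\ref{C2}) with $(a,b)=(1,0)$ are the infinitesimal form of the first equation in (\ref{single}). They imply that equation because the orientation-preserving affine group is connected. The remaining condition, (\ref{C2}) with $a=b=1$, is the second equation in (\ref{single}).
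\end{proof}

\begin{remark}\label{rem:old}
For $S_a=\int d^np\ y_a(f)$, condition (\ref{C1}) is an integration by parts, the integrand in (\ref{C2}) is a total derivative, and (\ref{C3}) is the chain rule. The choice $y_a=f(\log f)^a$ recovers \cite[Proposition 1]{Chong}, and shows that $S_B$ is admissible.
\end{remark}

\subsection{A weighted distance to the sheared Gaussians}\label{subsec:shear}

We shall solve (\ref{single}) by the classical device of taking an envelope. The characteristics of (\ref{HJintro}) translate each level set of $S'(f)$ at a speed proportional to its level, as in the inviscid Burgers equation. We therefore compare $f$ with Gaussians whose level sets have been translated in this way. These are multivalued, so we work with the regions under their graphs, as in Brenier's treatment of scalar conservation laws \cite{Brenier}.

Fix $R>0$. Choose a Schwartz function $\zeta(x,w)$ on $\mathbb R^n\times\mathbb R$, radial in $x$, such that
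\begin{align}\label{zeta}
0<\zeta\le1,\qquad \zeta=1\ \text{ when } |x|\le R \text{ and } |w-\log\gamma(x)|\le1 .
\end{align}
Put $\eta_0(x,w)=\zeta(x,w)(w-\log\gamma(x))$, and choose $\beta_0>0$ with $\beta_0\sup|\nabla_x\eta_0|\le1/8$. For $\beta\in\mathbb R^n$ with $|\beta|\le\beta_0$, and $|\alpha|\le2$, define $\eta=\eta_{\beta,\alpha}(y,w)$ by
\begin{align}\label{eta}
\eta=\eta_0\big(y-\beta(w-\alpha\eta),\,w\big).
\end{align}
The right-hand side is a contraction in $\eta$ with constant $1/4$, so there is a unique solution and it is smooth. Implicit differentiation shows that $\eta$ and all its derivatives in $(y,w,\beta,\alpha)$ decrease rapidly in $(y,w)$, uniformly in $(\beta,\alpha)$. It also gives $\nabla_y\eta=\nabla_x\eta_0/(1-\alpha\beta\cdot\nabla_x\eta_0)$ and
\begin{align}\label{burgers}
\nabla_\beta\eta=-\nabla_y\left(w\eta-\tfrac12\alpha\eta^2\right),\qquad
\partial_\alpha\eta=\eta\,\beta\cdot\nabla_y\eta .
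\end{align}
In particular,
\begin{align}\label{etabounds}
|\partial_\alpha\eta|\le\tfrac12|\eta|,\qquad |\partial_\alpha^2\eta|\le C|\eta| .
\end{align}
Constants in this construction depend only on $n$ and the fixed choices of $\zeta$ and $\beta_0$.

By (\ref{etabounds}), the sign of $\eta$ does not depend on $\alpha$. Setting $\alpha=0$, we find that $\eta$ is negative exactly on
\begin{align}
\Omega_\beta=\{(y,w):w<\log\gamma(y-\beta w)\}.
\end{align}
Let $d\mu=e^w\,d^ny\,dw$. The shear $y\mapsto y-\beta w$ preserves $\mu$, so $\mu(\Omega_\beta)=1$. The number $c_0=-\int_{\Omega_\beta}d\mu\ \eta$ is independent of $\alpha$, because $\partial_\alpha\eta=\frac12\beta\cdot\nabla_y\eta^2$ and the sections of $\Omega_\beta$ at fixed $w$ are balls on whose boundaries $\eta$ vanishes. Setting $\alpha=0$ and shearing shows that $c_0$ is also independent of $\beta$.

Let $g\in X$ have unit mass, and put $\Omega(g)=\{(y,w):w<\log g(y)\}$. Then $\mu(\Omega(g))=1$ and $\mu(\Omega(g)\triangle\Omega(g'))=\|g-g'\|_{L^1}$, where $\triangle$ is the symmetric difference. We define
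\begin{align}\label{D}
D(\beta,\alpha;g)=c_0+\int_{\Omega(g)}d\mu\ \eta_{\beta,\alpha}
=\int_{\Omega(g)\triangle\Omega_\beta}d\mu\ |\eta_{\beta,\alpha}|\ \ge0 .
\end{align}
At $\beta=0$ this is a weighted relative entropy, independent of $\alpha$:
\begin{align}\label{Dzero}
D(0,\alpha;g)=\int d^ny\int_{\log\gamma}^{\log g}dw\ \zeta\,(w-\log\gamma)e^w\le\int d^ny\ g\log\frac g\gamma .
\end{align}
Write $\bar\eta(y)=\eta_{\beta,\alpha}(y,\log g(y))$. The first equation in (\ref{burgers}) and an integration by parts in $y$ give the variation of $D$ at fixed $\alpha$:
\begin{align}\label{dD}
\delta D=\int d^ny\ \bar\eta\,\Big(\delta g+\big(\log g-\tfrac12\alpha\bar\eta\big)\,\delta\beta\cdot\nabla g\Big).
\end{align}

For an invertible affine map $\varphi(y)=Ly+c$, let $\varphi^*g=|\det L|\,g\circ\varphi$. Our weighted distance is
\begin{align}\label{W}
W(\alpha;g)=\inf_{\varphi,\ |\beta|\le\beta_0}D(\beta,\alpha;\varphi^*g).
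\end{align}
It is invariant under $g\mapsto\varphi^*g$ and Lipschitz in $g$ for the $L^1$-norm. By (\ref{etabounds}) and (\ref{D}),
\begin{align}\label{harnack}
W(\alpha';g)\le e^{|\alpha-\alpha'|/2}\,W(\alpha;g).
\end{align}
For orthogonal $O$ we have $D(\beta,\alpha;g\circ O)=D(O\beta,\alpha;g)$. By the polar decomposition, $W$ is therefore the infimum over $\xi=(B,c,\beta)$, with $B$ a symmetric matrix, of
\begin{align}
F(\xi,\alpha;g)=D(\beta,\alpha;\varphi_\xi^*g),\qquad \varphi_\xi(y)=e^By+c .
\end{align}

We will need the second derivative of $F$ at $\xi=0$, $g=\gamma$. Let
\begin{align}
\mathcal G=\operatorname{span}\{1,\ y_i,\ y_iy_j,\ y_i|y|^2\}
\end{align}
be Grad's space of polynomials \cite{Grad}, which has dimension $13$ when $n=3$. Let $\mathcal G_0$ be its subspace of polynomials with zero mean against $\gamma$. The formula
\begin{align}
k_\xi(y)=y\cdot By-\tr B+c\cdot y+(\beta\cdot y)\log\gamma(y)
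\end{align}
defines a linear isomorphism $\xi\mapsto k_\xi$ onto $\mathcal G_0$.

Take a smooth family $g_\epsilon$ of unit mass with $g_0=\gamma$ and tangent $\gamma h$ at $\epsilon=0$. Apply (\ref{dD}) to $F(\epsilon\xi,\alpha;g_\epsilon)$. At $\epsilon=0$ we have $\bar\eta=0$, and the factor in large brackets equals $\gamma(h-k_\xi)$. Put $\zeta_0(y)=\zeta(y,\log\gamma(y))$. On the graph of $\log\gamma$ we have $\partial_w\eta_0=\zeta_0$ and $\nabla_x\eta_0=\zeta_0y$, so (\ref{burgers}) gives $\partial_\epsilon\bar\eta=\zeta_0(h-k_\xi)$ at $\epsilon=0$. Therefore
\begin{align}\label{hessian}
F(\epsilon\xi,\alpha;g_\epsilon)=\frac{\epsilon^2}2\int d^ny\ \zeta_0\gamma\,(h-k_\xi)^2+O(\epsilon^3).
\end{align}

\begin{lemma}\label{minimiser}
There are constants $\epsilon_0,\delta,r,C>0$ such that the following hold whenever $|\alpha|<2$ and $W(\alpha;g)<\epsilon_0$.
\begin{enumerate}
\item[(i)] There is an affine map $\varphi$ with $\|\varphi^*g-\gamma\|_{L^1}<\delta$.
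\item[(ii)] If $\|g-\gamma\|_{L^1}<\delta$, then $\partial_\xi^2F$ is positive definite on the ball $|\xi|<r$. The infimum $W(\alpha;g)$ is attained at a unique point $\xi_*$ of this ball, and $|\beta_*|<\beta_0$.
\item[(iii)] $W$ is smooth along smooth families of $(\alpha,g)$, with $|\partial_\alpha W|\le\frac12W$ and $|\partial_\alpha^2W|\le CW$.
\item[(iv)] $W(\alpha;g)=0$ only if $g$ is a Gaussian.
\end{enumerate}
\end{lemma}

We prove this in appendix \textbf{\ref{app}}.

\subsection{The new Poisson maps}\label{subsec:main}

Far from the Gaussians, $W$ need not be smooth. Multiplying it by a cutoff would destroy (\ref{single}). Instead we switch it off by taking a second envelope, in the variable $\alpha$.

Let $U=\{g:W(0;g)<\epsilon_0/3\}$. For $g\in U$, Lemma \ref{minimiser} applies for all $|\alpha|<2$ by (\ref{harnack}). Put $E(\alpha)=\alpha W(\alpha;g)$. By Lemma \ref{minimiser}(iii), there is a constant $C_1$ such that
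\begin{align}\label{Ebounds}
\tfrac12W\le E'\le\tfrac32W,\qquad |E''|\le C_1E'\qquad\text{for }0\le\alpha\le1 .
\end{align}
Choose $\epsilon_1>0$ and a smooth non-increasing function $\chi:\mathbb R\to[0,1]$ with
\begin{align}
\chi=1\text{ on }(-\infty,\epsilon_1],\qquad \chi=0\text{ on }[\epsilon_0/4,\infty),\qquad |z\chi'(z)|\le\frac1{2C_1}.
\end{align}
This is possible because $\int dz/z$ diverges at $0$. By (\ref{Ebounds}), the map $\alpha\mapsto\chi(E'(\alpha))$ is a contraction of $[0,1]$ with constant $1/2$. Let $\alpha_*$ be its fixed point, put $z_*=E'(\alpha_*)$, and define
\begin{align}\label{Gamma}
\Gamma(g)=E(\alpha_*)+\int_0^{z_*}dz\ \big(\chi(z)-\alpha_*\big).
\end{align}
If $g\in U$ and $W(0;g)\ge\epsilon_0/4$, then $\alpha_*=0$ and $\Gamma(g)$ equals the constant $\Gamma_\infty=\int_0^\infty dz\ \chi$. We extend the definitions by $\alpha_*=0$ and $\Gamma=\Gamma_\infty$ outside $U$. Finally, for every $f\in X$ we set
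\begin{align}\label{SR}
S_R(f)=\int d^np\ f\log f-\rho\,\Gamma(f/\rho).
\end{align}

The following is our main result.

\begin{prop}\label{main}
For every $n\ge1$ and $R>0$, the functional $S_R$ is admissible. In particular, $\mathcal J_{S_R}:\mathfrak M\to\mathfrak s_1^*$ is a Poisson map. Moreover $S_{eq}\le S_R\le S_B$ on $X$, and $S_R(f)<S_B(f)$ unless $f$ is a Gaussian. Consequently
\begin{align}\label{improve}
0\le\Delta H_{S_R}[f]\le\Delta H_{S_B}[f]\qquad\text{for all }f\in\mathfrak M,
\end{align}
and the second inequality is strict unless $f(q,\cdot)$ is a Gaussian for every $q$.
\end{prop}

The map $\mathcal J_{S_B}$ is the map $\mathcal J_1$ of \cite{Chong}. The exception for Gaussians is unavoidable. Every admissible $S$ agrees with $S_B$ on Maxwellians, and hence on all Gaussians by (\ref{single}).

\begin{proof}
\emph{Regularity.} The $L^1$-open sets $U$ and $\{W(0;g)>\epsilon_0/4\}$ cover the densities of unit mass. On the second set $S_R=S_B-\Gamma_\infty\rho$, which is regular.

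Near a point of $U$, Lemma \ref{minimiser}(i) lets us apply one fixed affine map so that part (ii) of the lemma holds. The implicit function theorem, applied first to $\partial_\xi F=0$ and then to $\alpha=\chi(E'(\alpha))$, shows that $\xi_*$ and $\alpha_*$ are smooth along smooth families. It also shows that their derivatives are linear in $\partial_\tau f$. The endpoints $\alpha_*=0,1$ cause no difficulty, since $E$ is smooth on $(-2,2)$ and $\chi$ takes values in $[0,1]$.

Let $g=f/\rho$, let $(\varphi,\beta)$ attain $W(\alpha_*;g)$, and put
\begin{align*}
\tilde g=\varphi^*g,\qquad \bar\eta(y)=\eta_{\beta,\alpha_*}(y,\log\tilde g(y)).
\end{align*}
The right-hand side of (\ref{Gamma}) is stationary in $\alpha_*$ and in $z_*$, regarded as independent variables. Likewise $D$ is stationary in $(\varphi,\beta)$. Hence (\ref{dD}) gives $\delta\Gamma=\alpha_*\int d^np\ (\bar\eta\circ\varphi^{-1})\,\delta g$, and so
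\begin{align}\label{SRprime}
S_R'(f)=1+\log f-\alpha_*\,\bar\eta\circ\varphi^{-1}-\Gamma(g)+\alpha_*\int d^ny\ \bar\eta\,\tilde g .
\end{align}
Along a smooth family $f_\tau$, this is a smooth family in $\mathcal O$ whose derivative is linear in $\partial_\tau f$. Thus $S_R$ is regular.

\emph{The Poisson property.} We check (\ref{single}). The first equation holds because it holds for $S_B$ and $\rho$, and $\Gamma$ is affine invariant. Outside $U$, the second follows from Remark \ref{rem:old}.

In $U$, translation invariance gives $\int d^np\ S_R'\nabla f=0$. We may therefore add a constant to $S_R'$ without changing $\int d^np\ (S_R')^2\nabla f$. By (\ref{SRprime}), $S_R'\circ\varphi$ differs from $\log\tilde g-\alpha_*\bar\eta$ by a constant. After the substitution $p=\varphi(y)$, it is enough to compute
\begin{align}
\int d^ny\ (\log\tilde g-\alpha_*\bar\eta)^2\,\nabla\tilde g
&=\int d^ny\ (\log\tilde g)^2\,\nabla\tilde g-2\alpha_*\int d^ny\ \bar\eta\big(\log\tilde g-\tfrac12\alpha_*\bar\eta\big)\nabla\tilde g\nonumber\\
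&=-2\alpha_*\nabla_\beta D(\beta,\alpha_*;\tilde g)=0 .
\end{align}
Here the first integrand on the right is a total derivative, the second integral is identified by (\ref{dD}), and $\beta$ is an interior minimiser. By Proposition \ref{criterion}, $\mathcal J_{S_R}$ is a Poisson map.

\emph{The bound $S_R\le S_B$.} Outside $U$ we have $\Gamma=\Gamma_\infty>0$. In $U$, both terms in (\ref{Gamma}) are non-negative, since $\chi\ge\chi(z_*)=\alpha_*$ on $[0,z_*]$. If $\alpha_*<1$, then $z_*>\epsilon_1$ and the second term is positive. If $\alpha_*=1$, then $\Gamma=W(1;g)$, which by Lemma \ref{minimiser}(iv) is positive unless $g$ is a Gaussian.

\emph{The bound $S_R\ge S_{eq}$.} Let $g\in U$ and $\alpha_*<\alpha\le1$. The contraction property gives $\chi(E'(\alpha))<\alpha$, so the set $\{z>0:\chi(z)>\alpha\}$ has length at most $E'(\alpha)$. Therefore
\begin{align}
\Gamma(g)=E(\alpha_*)+\int_{\alpha_*}^1d\alpha\ \big|\{z>0:\chi(z)>\alpha\}\big|\le E(1)=W(1;g).
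\end{align}
Outside $U$ we have $\Gamma_\infty\le\epsilon_0/4\le W(0;g)$. In either case, test the infimum (\ref{W}) with $\beta=0$ and $\varphi(y)=u+\sqrt\theta\,y$. Then (\ref{Dzero}) and (\ref{relent}) give $\rho\Gamma\le S_B-S_{eq}$.

The two bounds force $S_R=S_{eq}$ on Maxwellians, so $S_R$ is admissible. The statements about $\Delta H$ follow from (\ref{defect}), whose integrand is continuous in $q$ and strictly increasing in $S$.
\end{proof}

\begin{remark}
We have $S_R(f\circ L)=S_R(f)/|\det L|$ for every invertible $L$. Thus $S_R(f(q,\cdot))\,|d^nq|$ is a well-defined density on any manifold, with no choice of metric. The identities (\ref{pointwise}) are local in $q$, so the Poisson property holds on any manifold, for functionals with compactly supported derivatives.
\end{remark}

\section{The energy defect near a local Maxwellian}\label{sec:defect}

Let $S$ be admissible. Consider a smooth family $f_\epsilon$ that passes through a Maxwellian $f_m$ at $\epsilon=0$, with tangent $f_m\,h(x)$. We assume that $h$ is orthogonal to $1$, $x_i$ and $|x|^2$ in $L^2(\gamma\,d^nx)$, so that it does not change $\rho$, $u$ or $\theta$ at first order. We write $\|\cdot\|$ for the norm of this space.

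The functional $S-S_{eq}$ attains its minimum value $0$ at $f_m$, so its first derivative vanishes there. Also $S_{eq}''(f_mh)=0$, since $S_{eq}$ depends only on $\rho$, $u$ and $\theta$. Hence
\begin{align}\label{Q}
(S-S_{eq})(f_\epsilon)=\frac{\epsilon^2}2\rho\,Q_S(h)+O(\epsilon^3),\qquad
Q_S(h)=\frac1\rho\int d^np\ f_mh\ S''(f_m)(f_mh)\ge0 ,
\end{align}
where the dependence of $Q_S$ on $f_m$ is left implicit. If the family also depends smoothly on $q$, then (\ref{defect}) gives
\begin{align}\label{DHexp}
\Delta H_S[f_\epsilon]=\frac{\epsilon^2}2\int d^nq\ \rho\theta\,Q_S(h)+O(\epsilon^3).
\end{align}
For the Boltzmann entropy, $Q_{S_B}(h)=\|h\|^2$.

Let $\mathsf P$ be the orthogonal projection onto $\mathcal G$. The \emph{deviatoric stress} and \emph{heat flux} of $h$ are
\begin{align}
\sigma_{ij}=\int d^nx\ \gamma h\,x_ix_j,\qquad \kappa_i=\frac12\int d^nx\ \gamma h\,x_i|x|^2 .
\end{align}
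The usual Gaussian integrals give Grad's approximation \cite{Grad} to $h$ and its norm:
\begin{align}\label{gradform}
\mathsf Ph=\frac12\sigma_{ij}x_ix_j+\frac{\kappa\cdot x\,(|x|^2-n-2)}{n+2},\qquad
\|\mathsf Ph\|^2=\frac{|\sigma|^2}2+\frac{2|\kappa|^2}{n+2},
\end{align}
where $|\sigma|^2=\sigma_{ij}\sigma_{ij}$.

\subsection{The part forced by the Poisson structure}

\begin{prop}\label{lower}
For every admissible $S$, at every Maxwellian,
\begin{align}
Q_S(h)=\|\mathsf Ph\|^2+Q_S(h-\mathsf Ph)\ge\|\mathsf Ph\|^2 .
\end{align}
\end{prop}

\begin{proof}
Both $S$ and $S_B$ have the same first derivative as $S_{eq}$ at every Maxwellian, so $\phi=S'(f_m)=1+\log f_m$. Differentiating this along the Maxwellians $\lambda f_m$ gives $S''(f_m)f_m=1$.

Differentiating (\ref{C1}) with respect to $f$ gives the first of the following identities, and (\ref{C3}) gives the other two:
\begin{align}
S''(p_i\partial_jf)=p_i\partial_j\phi,\qquad S''(\partial_jf)=\partial_j\phi,\qquad S''(\phi\,\partial_jf)=\phi\,\partial_j\phi .
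\end{align}
At $f=f_m$ we have $\partial_jf=f_m\partial_j\phi$. The functions $1$, $\partial_j\phi$, $p_i\partial_j\phi$ and $\phi\,\partial_j\phi$, written in the variable $x$, span $\mathcal G$. Thus
\begin{align}
S''(f_m)(f_mk)=k\qquad\text{for all }k\in\mathcal G .
\end{align}
Substitute $h=\mathsf Ph+(h-\mathsf Ph)$ into (\ref{Q}). The cross terms vanish by the symmetry of $S''$ and orthogonality, which gives the equality. The inequality holds because $f_m(h-\mathsf Ph)$ is itself the tangent of a smooth family (\ref{family}).
\end{proof}

\subsection{Removing the remaining modes}

Since $\mathcal G$ is finite-dimensional, there is $R_0=R_0(n)$ such that $\int_{|x|>R_0}d^nx\ \gamma l^2\le\frac12\|l\|^2$ for all $l\in\mathcal G$.

\begin{prop}\label{upper}
Let $R\ge R_0$.
\begin{enumerate}
\item[(i)] At every Maxwellian,
\begin{align}\label{tail}
Q_{S_R}(h)\le\|\mathsf Ph\|^2+2\int_{|x|>R}d^nx\ \gamma\,(h-\mathsf Ph)^2 .
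\end{align}
\item[(ii)] There is $\delta_R>0$ with the following property. If $f=f_m(1+h)$, where $h$ is smooth and supported in $|x|\le R$, $\sup|h|<\delta_R$ and $\mathsf Ph=0$, then $S_R(f)=S_{eq}(f)$ exactly.
\end{enumerate}
\end{prop}

\begin{proof}
By affine invariance we may work in the variable $x$, with densities $g$ of unit mass near $\gamma$. If $\|g-\gamma\|_{L^1}$ is small enough, then $g\in U$ and $E'(1)\le\epsilon_1$ by (\ref{Ebounds}). In that case $\alpha_*=1$, and Lemma \ref{minimiser}(ii) gives
\begin{align}\label{local}
\Gamma(g)=W(1;g)=\min_{|\xi|<r}F(\xi,1;g).
\end{align}

(i) The minimiser in (\ref{local}) is nondegenerate, and it equals $0$ when $g=\gamma$. So (\ref{hessian}) gives
\begin{align}
Q_{S_R}(h)=\|h\|^2-\min_{k\in\mathcal G_0}\int d^nx\ \zeta_0\gamma\,(h-k)^2 .
\end{align}
Write $h-k=h^\perp+l$, where $h^\perp=h-\mathsf Ph$ and $l\in\mathcal G$. Since $\zeta_0=1$ for $|x|\le R$,
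\begin{align*}
\int d^nx\ \zeta_0\gamma\,(h-k)^2
&\ge\|h^\perp\|^2+\|l\|^2-2\int_{|x|>R}d^nx\ \gamma\,\big((h^\perp)^2+l^2\big)\\
&\ge\|h^\perp\|^2-2\int_{|x|>R}d^nx\ \gamma\,(h^\perp)^2 .
\end{align*}
This proves (\ref{tail}).

(ii) Take $\delta_R\le1/2$ so small that (\ref{local}) holds for $g=\gamma(1+h)$. By (\ref{zeta}), at $\xi=0$ we have $\bar\eta=\log g-\log\gamma$, and equality holds in (\ref{Dzero}). By (\ref{dD}), the derivative of $F(\cdot,1;g)$ at $0$ in the direction $\xi$ is
\begin{align*}
\int d^nx\ \left(\log\frac g\gamma\ \nabla\cdot\big((Bx+c)g\big)+\frac12\big((\log g)^2-(\log\gamma)^2\big)\,\beta\cdot\nabla g\right)
=-\int d^nx\ g\,k_\xi ,
\end{align*}
after integrating by parts. This vanishes because $k_\xi\in\mathcal G_0$ and $\mathsf Ph=0$. By convexity, $\xi=0$ is the minimiser in (\ref{local}). Hence $\Gamma(g)=\int d^nx\ g\log(g/\gamma)$, and (\ref{relent}) gives $S_R(f)=S_{eq}(f)$.
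\end{proof}

Let $R\to\infty$ in (\ref{tail}) and apply dominated convergence. Together with Proposition \ref{lower}, (\ref{DHexp}) and (\ref{gradform}), this gives the sharp bound.

\begin{corollary}\label{sharp}
For every smooth family $f_\epsilon\in\mathfrak M$ through a local Maxwellian, with tangent $f_mh$ as above,
\begin{align}
\inf_{S\ \mathrm{admissible}}\ \lim_{\epsilon\to0}\frac{\Delta H_S[f_\epsilon]}{\epsilon^2}
=\lim_{R\to\infty}\lim_{\epsilon\to0}\frac{\Delta H_{S_R}[f_\epsilon]}{\epsilon^2}
=\int d^nq\ \rho\theta\left(\frac{|\sigma|^2}4+\frac{|\kappa|^2}{n+2}\right).
\end{align}
\end{corollary}

\subsection{Discussion}

Chong \cite[section 5.3]{Chong} used the generalised entropies to approximate the contribution of \emph{isotropic} perturbations to $\Delta H_{S_B}$, and observed that they do not capture the other perturbations. Indeed, no combination of the entropies in \cite{Grmela,PKEG,Chong} can give Corollary \ref{sharp} when $n\ge2$. Suppose that an admissible $S$ depends on $f$ only through integrals $\int d^np\ y(f)$, possibly infinitely many. Let $\Phi_\epsilon$ be the flow of a compactly supported divergence-free vector field $V$. Then
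\begin{align}
S(\gamma\circ\Phi_\epsilon)=S(\gamma)=S_B(\gamma\circ\Phi_\epsilon).
\end{align}
The tangents $h=-x\cdot V$ form an infinite-dimensional space, so some non-zero $h$ among them has $\mathsf Ph=0$. For this $h$ we have $Q_S(h)=\|h\|^2>0$, whereas $Q_{S_R}(h)=0$ for all large $R$.

Proposition \ref{upper}(ii) has a dynamical meaning. If its hypotheses hold at every $q$, then $f$ minimises $\Delta H_{S_R}$, so $H_{KT}$ and $H_{fluids}\circ\mathcal J_{S_R}$ have the same value and the same derivative at $f$. The Poisson map $\mathcal J_{S_R}$ then carries the kinetic vector field at $f$ exactly to the Euler vector field. This happens on an infinite-dimensional set of momentum distributions around each Maxwellian, while $\Delta H_{S_B}$ vanishes only at the Maxwellians themselves.

A potential energy that depends only on $\rho$ factors through every $\mathcal J_S$ and does not change the defect. All of our results therefore apply equally to the passage from the Vlasov--Poisson equation to the Euler--Poisson equations.

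\section{Conclusion}

The fibrewise Poisson maps from kinetic theory to hydrodynamics are exactly the solutions of (\ref{C1})--(\ref{C3}). The Boltzmann entropy is one solution, but it does not give the smallest energy defect. The entropies $S_R$ lower the defect at every state where an admissible entropy can do so. Near a local Maxwellian, the part of the defect that cannot be removed is Grad's quadratic form in the deviatoric stress and heat flux.

These results have some limits. The lower bound concerns fibrewise maps with the usual $m$ and $\rho$. We have not determined whether a single regular $S$ attains the infimum in Corollary \ref{sharp} for all $h$. The gain $S_B-S_R$ far from the Gaussians is positive but small, and the neighbourhood in which (\ref{local}) holds depends on $R$. Finally, as in \cite{Chong}, we compare brackets and Hamiltonians, and make no claim that kinetic and Euler solutions remain close over time.

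\appendix

\section{Proof of Lemma \ref{minimiser}}\label{app}

\begin{proof}
\emph{Step 1: small values of $D$.} We claim that for each $\delta>0$ there is $\epsilon_0>0$ such that
\begin{align}\label{loc}
D(\beta,\alpha;g)<\epsilon_0\quad\Longrightarrow\quad|\beta|<\delta\ \text{ and }\ \|g-\gamma\|_{L^1}<\delta .
\end{align}
By compactness, it is enough to take sequences with $D(\beta_k,\alpha_k;g_k)\to0$ and $(\beta_k,\alpha_k)\to(\beta,\alpha)$, and to show that $\beta=0$ and $g_k\to\gamma$ in $L^1$.

We have $\eta_{\beta_k,\alpha_k}\to\eta_{\beta,\alpha}$ uniformly and $\mu(\Omega(g_k))=1$. The first formula in (\ref{D}) thus gives $D(\beta,\alpha;g_k)\to0$. Since $|\eta_{\beta,\alpha}|>0$ on $\Omega_\beta$, which has finite measure, the second formula gives $\mu(\Omega_\beta\setminus\Omega(g_k))\to0$. Both sets have measure $1$, so
\begin{align}\label{setconv}
\mu(\Omega_\beta\triangle\Omega(g_k))\to0 .
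\end{align}
Along a subsequence the indicator functions converge almost everywhere. Those of $\Omega(g_k)$ are non-increasing in $w$. So for almost every $y$, the section $\{w:(y,w)\in\Omega_\beta\}$ is either null or unbounded below. If $\beta\ne0$, every such section is bounded, because it is defined by $w+\frac12|y-\beta w|^2<\log\gamma(0)$. This would give $\mu(\Omega_\beta)=0$, which is false. Hence $\beta=0$, and (\ref{setconv}) says that $\|g_k-\gamma\|_{L^1}\to0$.

\emph{Step 2: convexity.} A change of variables gives
\begin{align}
F(\xi,\alpha;g)=c_0+\int_{\Omega(g)}d\mu(y,w)\ \eta_{\beta,\alpha}\big(e^{-B}(y-c),\,w+\tr B\big).
\end{align}
For $(\xi,\alpha)$ in a compact set, every derivative of the integrand in $(\xi,\alpha)$ is bounded. The corresponding derivative of $F$ is therefore bounded uniformly in $g$, and Lipschitz in $g$ for the $L^1$-norm.

By (\ref{hessian}) with $h=0$, the matrix $\partial_\xi^2F(0,\alpha;\gamma)$ is positive definite and independent of $\alpha$. So there are $\nu,\delta_1>0$ and $0<r<\beta_0/2$ such that
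\begin{align}\label{convex}
\partial_\xi^2F\ge\nu I\qquad\text{for }|\xi|\le2r,\quad|\alpha|\le2,\quad\|g-\gamma\|_{L^1}<\delta_1 .
\end{align}
The density $\varphi_\xi^*\gamma$ is Gaussian, with mean $-e^{-B}c$ and covariance $e^{-2B}$. If Gaussians converge to $\gamma$ in $L^1$, then their characteristic functions converge uniformly, and hence their means and covariances converge. We can thus choose $0<\delta\le\min(\delta_1,r/2)$ such that
\begin{align}\label{identify}
\|\varphi_\xi^*\gamma-\gamma\|_{L^1}<2\delta\quad\Longrightarrow\quad|(B,c)|<r/2 .
\end{align}
Take $\epsilon_0$ from (\ref{loc}) for this $\delta$. Part (i) follows at once.

\emph{Step 3: the minimiser.} Suppose that $W(\alpha;g)<\epsilon_0$ and $\|g-\gamma\|_{L^1}<\delta$. If $F(\xi,\alpha;g)<\epsilon_0$, then (\ref{loc}) gives $|\beta|<\delta$ and $\|\varphi_\xi^*g-\gamma\|_{L^1}<\delta$. As $\varphi_\xi^*$ is an isometry of $L^1$, it follows that $\|\varphi_\xi^*\gamma-\gamma\|_{L^1}<2\delta$. Then $|\xi|<r$ by (\ref{identify}).

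The infimum is therefore attained at some $\xi_*$ with $|\xi_*|<r$. By (\ref{convex}) this point is unique and nondegenerate, which proves (ii). By (i), affine invariance and the implicit function theorem, $W$ is smooth along smooth families wherever $W<\epsilon_0$. If $W=0$, then $D$ vanishes at the minimiser. Applying (\ref{loc}) for every $\delta$ gives $\varphi^*g=\gamma$ there, which proves (iv).

\emph{Step 4: derivatives in $\alpha$.} In the second formula of (\ref{D}), neither the domain nor the sign of $\eta$ depends on $\alpha$. Writing subscripts for derivatives, (\ref{etabounds}) gives
\begin{align}\label{Fbounds}
|F_\alpha|\le\tfrac12F,\qquad|F_{\alpha\alpha}|\le CF .
\end{align}
At $\xi_*$ we have
\begin{align}\label{envelope}
W_\alpha=F_\alpha,\qquad W_{\alpha\alpha}=F_{\alpha\alpha}-F_{\alpha\xi}F_{\xi\xi}^{-1}F_{\xi\alpha}.
\end{align}
It remains to show that $|F_{\alpha\xi}(\xi_*)|^2\le CW$. We use the argument behind Glaeser's inequality \cite{Glaeser}. The function $G=F+F_\alpha$ is non-negative and has uniformly bounded second derivatives on $|\xi|\le2r$. At $\xi_*$ it satisfies $G\le2W$ and $G_\xi=F_{\alpha\xi}$. Taylor's theorem in the direction of $-G_\xi$ gives
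\begin{align}
0\le2W-\ell\,|F_{\alpha\xi}(\xi_*)|+C\ell^2\qquad\text{for }0<\ell\le r .
\end{align}
Take $\ell=r\sqrt{W/\epsilon_0}$ if $W>0$, and let $\ell\to0$ if $W=0$. This gives the required bound. Part (iii) now follows from (\ref{convex}), (\ref{Fbounds}) and (\ref{envelope}).
\end{proof}

\end{document}
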